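\documentclass{amsart}
\usepackage{amsthm,amssymb}

\title[A short proof of Takao's bound]{A short proof of Takao's bound for the stable genera of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}

\begin{document}
\begin{abstract}
Takao found, for each $k\geq 2$, a pair of genus $2k$ Heegaard splittings whose smallest common stabilization has genus $3k$.
We give a short proof of his theorem, for the same examples and under the same hypothesis on the Hempel distance.
It needs neither the Rubinstein--Scharlemann graphic nor any general position for families of surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected, oriented, smooth $3$-manifold.
A \emph{Heegaard splitting} $(\Sigma,H^-,H^+)$ divides $M$ into two handlebodies $H^-,H^+$ along their common boundary $\Sigma$, and its \emph{genus} is that of $\Sigma$.
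We regard two splittings as \emph{isotopic} when their surfaces are ambient isotopic, whether or not the order of the handlebodies is respected.

To \emph{stabilize} a splitting is to transfer a neighborhood of a boundary-parallel arc from one handlebody to the other, finitely many times.
By Reidemeister \cite{reidemeister} and Singer \cite{singer}, any two splittings of $M$ have isotopic stabilizations.
The least genus at which this happens is their \emph{stable genus}.

The Stabilization Conjecture predicted that the stable genus exceeds the larger initial genus by at most one.
Hass, Thompson and Thurston \cite{hass} disproved the version in which the order of the handlebodies must be respected, and Johnson \cite{johnson1} recovered their result from the Hempel distance.
Counterexamples to the version considered here are due to Bachman \cite{bachman} and Johnson \cite{johnson2}.
Johnson's have genera $2k-1$ and $2k$ and stable genus $3k-1$.
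Takao \cite{takao} adapted them to connected sums and obtained the following.

\begin{Thm}[Takao]\label{main}
Given $k\geq 2$, some closed $3$-manifold carries a pair of genus $2k$ Heegaard splittings with stable genus exactly $3k$.
\end{Thm}

We reprove this in Takao's precise form, which is Theorem \ref{precise} below.
His proof, the only one we know, follows \cite{johnson1,johnson2}.
It puts two sweep-outs in general position, labels their Rubinstein--Scharlemann graphic \cite{rubinstein}, and examines how the graphic can degenerate during an isotopy.
It also uses amalgamations, boundary stabilizations and Waldhausen's description of incompressible surfaces in a product.

None of these appears here.
The main point is Proposition \ref{nosplit}: \emph{every} Heegaard surface having genus less than $2k$ within one summand meets some level of that summand only inside a disk.
There is no transversality hypothesis, because we can tilt the levels to pass the tangencies in a convenient order (Lemma \ref{tilt}).
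The conclusion is an open condition, so connectedness of an interval replaces the analysis of graphics.
The contributions of the two summands to the genus are then added by the Mayer--Vietoris sequence.

The examples and the inequality in Lemma \ref{planar} are Takao's.
The notions ``mostly above'', ``mostly below'' and ``spanning'', and the plan of following the sign of spanning through an isotopy, are Johnson's \cite{johnson1,johnson2}, motivated by \cite{hass}.
Bounding the distance by the level loops of a surface is a well-known method; see \cite{schleimer,scharlemann,li}.
What we add is the tilting argument, the consequent removal of general position, and the homological proof of Lemma \ref{planar}.
Beyond textbook material, we quote only Hempel's theorem that splittings of large distance exist.

\section{Heegaard splittings}\label{splittings}

Let $(T,G^-,G^+)$ be a Heegaard splitting of genus $k\geq 2$.
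The \emph{curve complex} $C(T)$ has a vertex for each isotopy class of essential simple loops in $T$, and a simplex for each set of classes with disjoint representatives.
Let $\mathcal D^\pm$ be the set of vertices bounding disks in $G^\pm$.
The \emph{distance} $d(T)$ is the length of a shortest edge path from $\mathcal D^-$ to $\mathcal D^+$.
Hempel \cite[Theorem 2.7]{hempel} proved that for each $k\geq 2$ there are closed orientable $3$-manifolds with genus $k$ splittings of arbitrarily large distance.

For the rest of the paper, fix $k\geq 2$ and genus $k$ splittings $(T_i,G_i^-,G_i^+)$ of closed oriented $3$-manifolds $M_i$ with $d(T_i)\geq 6k$, for $i=1,2$.
Let $W_i$ be the complement in $M_i$ of a closed ball which $T_i$ meets in an equatorial disk.
Form $M=M_1\#M_2$ by joining $W_1$ to $W_2$ with a \emph{neck} $S^2\times[0,1]$, so that $G_1^-$ faces $G_2^-$.

Join $T_1\cap W_1$ to $T_2\cap W_2$ by an annulus meeting each sphere of the neck in a great circle.
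Holding the circle still gives the connected sum $(\Lambda_1,K_1^-,K_1^+)$ of $(T_1,G_1^-,G_1^+)$ and $(T_2,G_2^-,G_2^+)$.
Turning the circle over gives the connected sum $(\Lambda_2,K_2^-,K_2^+)$ of $(T_1,G_1^-,G_1^+)$ and $(T_2,G_2^+,G_2^-)$.
Both have genus $2k$, and
\begin{equation}\label{sides}
K_1^\pm=K_2^\pm=G_1^\pm\ \text{ in }W_1,\qquad K_1^\pm=K_2^\mp=G_2^\pm\ \text{ in }W_2.
\end{equation}

We use two standard facts.
A stabilization of a given splitting is determined up to isotopy by its genus.
A connected sum depends only on the order-preserving isotopy classes of its summands, and it commutes with stabilization.
The easy half of the theorem follows as in \cite[Section 2]{hass} and \cite{takao}.

\begin{Prop}\label{upper}
The stable genus of $\Lambda_1$ and $\Lambda_2$ is at most $3k$.
\end{Prop}

\begin{proof}
Take two parallel copies of $T_2$ and join the handlebodies outside them by a vertical tube, obtaining a handlebody $V\subset M_2$.
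Up to isotopy, $V$ is the union of $G_2^-$ and neighborhoods of $k$ boundary-parallel arcs in $G_2^+$, which run along the circles of a spine of $G_2^+$.
The same holds with the signs exchanged.
So the genus $2k$ splitting with first handlebody $V$ stabilizes both $(T_2,G_2^-,G_2^+)$ and $(T_2,G_2^+,G_2^-)$, respecting the order.
Its connected sum with $(T_1,G_1^-,G_1^+)$ stabilizes both $\Lambda_1$ and $\Lambda_2$.
\end{proof}

For an oriented surface $S$, possibly disconnected or non-compact, let $g(S)$ be half the rank of its intersection form.
Homology has rational coefficients throughout.
If $S$ is compact, $g(S)$ is the sum of the genera of its components.
The genera of subsurfaces with disjoint interiors add up to at most $g(S)$.

\section{Sweep-outs and labels}\label{sweepouts}

A \emph{sweep-out} for a Heegaard splitting $(\Sigma,H^-,H^+)$ is a continuous function $f$ from the manifold to $[-1,1]$ with the following properties.
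The set $f^{-1}(\pm1)$ is a spine of $H^\pm$ with smooth edges.
The complement of the spines is diffeomorphic to $\Sigma\times(-1,1)$, with $f$ the projection and $\Sigma=f^{-1}(0)$.
Each $s\in(-1,1)$ gives a splitting with surface $\Sigma_s=f^{-1}(s)$ and handlebodies $H_s^-=\{f\leq s\}$ and $H_s^+=\{f\geq s\}$.

Call a compact subset of a closed surface \emph{small} if it lies in the interior of a disk.
In a surface of positive genus the complement of a disk contains an essential loop, so two disks never cover the surface.
Moreover, disjoint inessential loops all lie in one disk.
Hence, for a compact subsurface $Y$,
\begin{equation}\label{dichotomy}
\partial Y\text{ contains an essential loop}\iff\text{neither $Y$ nor $\overline{Y^c}$ is small.}
\end{equation}

Until the end of Section \ref{isotopies} we work with one summand.
We call it $N$ and drop the index from $T_i$, $G_i^\pm$ and $W_i$.
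Collapsing the deleted ball radially, we identify $W\subset M$ with $N\setminus\{x\}$, where $x\in T$.

\begin{Lem}\label{levels}
After an ambient isotopy of $N$, a suitable sweep-out $h$ for $(T,G^-,G^+)$ has the following properties, where $F_t=h^{-1}(t)$ for $t\in(-1,1)$.
\begin{enumerate}
\item $h(x)=1$, so every level $F_t$ lies in $W$.
\item $F_{-1/2}\cap G^+$ and $F_{1/2}\cap G^-$ are small in their levels.
\item Let $\Sigma\subset M$ be any closed smooth surface. For all $a$ near $-1$ and $b$ near $1$, the handlebodies $\{h\leq a\}$ and $\{h\geq b\}$ have essential disks in $W\setminus\Sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Take as each spine a bouquet of $k$ circles whose $2k$ tangent directions at the vertex do not lie in a plane.
Take the usual sweep-out, in which the meridian disks of the handlebodies shrink to the points of the edges as $t\to\pm1$.
Join $x$ to an interior point of an edge of $h^{-1}(1)$ by an arc in $G^+$ crossing $F_{1/2}$ once.
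Move $h$ by an isotopy which is supported near this arc and pushes that point to $x$.
This leaves $F_{-1/2}$ alone and changes $F_{1/2}$ only on a disk, so (1) and (2) hold.

Both vertices lie in $W$, and a smooth surface cannot contain all the edges near either of them.
So each spine has an interior point of an edge in the open set $W\setminus\Sigma$.
Small meridian disks at these points give (3).
\end{proof}

Fix this $h$, and identify the complement of its spines with $T\times(-1,1)$.
In Sections \ref{sweepouts} to \ref{splitting}, $(\Sigma,H^-,H^+)$ denotes any Heegaard splitting of $M$, in any position.

\begin{Def}[after Johnson]
A level $F_t$ is \emph{mostly above} $\Sigma$ if $F_t\cap H^-$ is small in $F_t$, and \emph{mostly below} $\Sigma$ if $F_t\cap H^+$ is small in $F_t$.
If $F_t$ is mostly below and $F_{t'}$ is mostly above $\Sigma$, then $\Sigma$ \emph{spans} $h$.
It does so \emph{positively} if $t<t'$ and \emph{negatively} if $t>t'$.
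\end{Def}

No level has both labels.
Exchanging $H^-$ and $H^+$ exchanges the labels and reverses the sign.
To say that $F_t$ is mostly above $\Sigma_s$ is to say that $f>s$ on the complement of the interior of some disk in $F_t$, and similarly for mostly below.
This complement is compact, so \emph{a label persists under small changes of $t$ and $s$ and uniformly small changes of $f$}.

\section{Spanning surfaces}

The following estimate goes back to \cite{johnson1}.

\begin{Lem}\label{span}
If $t_0<\dots<t_n$ and the levels $F_{t_j}$ are alternately mostly above and mostly below $\Sigma$, starting with either label, then $g(\Sigma\cap W)\geq nk$.
\end{Lem}

\begin{proof}
By persistence and Sard's theorem, we may take these levels transverse to $\Sigma$.
It is enough to show that each $S=\Sigma\cap(T\times[t_{j-1},t_j])$ has genus at least $k$.
The loops of $\partial S$ lie in the two disks provided by the labels.
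Cap them off inside these disks and project to $T$.
This gives a map to $T$ from a closed orientable surface of genus $g(S)$.

A vertical arc avoiding both disks has one end in $H^-$ and the other in $H^+$.
If it is transverse to $S$, it therefore crosses $S$ an odd number of times.
So some component of the closed surface maps to $T$ with odd degree.
A map of non-zero degree is injective on $H^1$, so that component has genus at least $k$.
\end{proof}

\section{Splitting surfaces}\label{splitting}

In Johnson's language, a surface \emph{splits} $h$ if it gives no level a label.
We show that a surface of small genus in $W$ cannot do so.
Perturbing the surface might create a label, so it is not enough to treat generic surfaces.
The next lemma overcomes this by a form of the rearrangement of critical points in Morse theory.
Its observation about two handles is the one made in \cite{johnson1,johnson2} at a vertex of the graphic.

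\begin{Lem}\label{tilt}
Suppose no level is mostly above or mostly below $\Sigma$.
Let $F_a$ and $F_b$ be transverse to $\Sigma$, with $a<b$.
After an isotopy of $\Sigma$ supported in $T\times(a,b)$, there are disjoint surfaces $F_a=E_0,E_1,\dots,E_n=F_b$, graphs of an increasing sequence of functions on $T$, such that:
\begin{enumerate}
\item each $E_j$ is transverse to $\Sigma$, and $E_j\cap\Sigma$ contains a loop essential in $E_j$;
\item the projections of $E_{j-1}\cap\Sigma$ and $E_j\cap\Sigma$ to $T$ are disjoint up to isotopy.
\end{enumerate}
\end{Lem}

\begin{proof}
Given a smooth function $\beta\colon T\to[0,1]$, let $F_{u,v}$ be the graph of $\beta u+(1-\beta)v$, so that $F_{t,t}=F_t$.
Call a closed interval $J\subset(-1,1)$ \emph{short} if $\beta$ can be chosen so that, for all $u,v\in J$, every tangency of $\Sigma$ with $F_{u,v}$ is of one of two kinds:
\begin{itemize}
\item[(i)] it lies over the interior of $\beta^{-1}(1)$, and $\partial/\partial t$ points into $H^-$ there;
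\item[(ii)] it lies over the interior of $\beta^{-1}(0)$, and $\partial/\partial t$ points into $H^+$ there.
\end{itemize}
A single point $\{t\}$ is short, since the tangencies with $F_t$ at which $\partial/\partial t$ points into $H^-$ and into $H^+$ form two disjoint compact sets.
A limit of tangencies is a tangency, and (i) and (ii) are open conditions.
So shortness survives a slight enlargement of $J$ and a $C^1$-small isotopy of $\Sigma$.
It also passes to subintervals.

We can therefore divide $[a,b]$ into short intervals at regular values of $h|_\Sigma$.
Perturb $\Sigma$ away from the dividing levels so that its critical points in $T\times[a,b]$ are non-degenerate and have distinct heights.
By \eqref{dichotomy}, each dividing level meets $\Sigma$ in an essential loop, and we use nothing more of the hypothesis.
Sequences for adjacent intervals can be concatenated, so we may assume that $[a,b]$ itself is short.

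Let $Y(u,v)\subset T$ be the projection of $F_{u,v}\cap H^-$.
Near a tangency of kind (i), $F_{u,v}$ coincides with $F_u$ for every $v$, and $Y(u,v)$ has the form $\{\eta\leq u\}$ for a Morse function $\eta$.
Near one of kind (ii), $F_{u,v}$ coincides with $F_v$ for every $u$, and $Y(u,v)$ has the form $\{\eta\geq v\}$.
Thus tangencies occur along finitely many vertical and horizontal lines, which cut the square $[a,b]^2$ into rectangles.
Within a rectangle, $Y$ changes by isotopy.
A step to the right attaches one handle to $Y$, and a step up removes one.

Call a rectangle \emph{good} if $\partial Y$ contains an essential loop.
The rectangles containing $(a,a)$ and $(b,b)$ are good.
We claim that from any good rectangle not containing $(b,b)$, one can step right or up to a good rectangle.
Denote the three subsurfaces concerned by $Y$, $Y_r$ and $Y_u$; inclusions below are up to isotopy.

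In the top row we have $Y\subset Y_r\subset Y(b,b)$, so the step right is good by \eqref{dichotomy}.
In the last column we have $Y\supset Y_u\supset Y(b,b)$, so the step up is good.
Elsewhere $Y_u\subset Y\subset Y_r$.
If both steps were bad, then $Y_u$ and the closed complement of $Y_r$ would be small.
The images of $H_1(Y_u)$ and $H_1(Y_r)$ in $H_1(T)$ would have ranks $0$ and $2k\geq4$.
But $Y_r$ is obtained from $Y_u$ by attaching two handles, each of which raises this rank by at most one.
This proves the claim.

We obtain a staircase of good rectangles.
Choose points in it, beginning with $(a,a)$, ending with $(b,b)$ and visiting each of its rectangles, so that both coordinates increase strictly.
The corresponding surfaces $F_{u,v}$ are disjoint and satisfy (1).
Consecutive subsurfaces $Y$ are nested up to isotopy, which gives (2).
\end{proof}

The first half of the next proof is the usual one, as in \cite{schleimer,li}.
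In the second half a crude count of loops suffices, because only the genus within $W$ enters.

\begin{Prop}\label{nosplit}
If $g(\Sigma\cap W)<2k$, then some level $F_t$ is mostly above or mostly below $\Sigma$.
\end{Prop}

\begin{proof}
Suppose not.
Choose regular values $a<b$ of $h|_\Sigma$ as in Lemma \ref{levels}(3), and apply Lemma \ref{tilt}.
Take a ball about $x$ in $\{h>b\}$ with boundary transverse to $\Sigma\cap W$, and replace the part of $\Sigma\cap W$ inside it by disjoint disks.
The result is a closed orientable surface $S\subset N$, possibly disconnected, with $g(S)\leq 2k-1$.
It meets each $E_j$ just as $\Sigma$ does.

Let $L_j$ be the set of vertices of $C(T)$ given by the essential loops of $S\cap E_j$.
Each $L_j$ is non-empty, and $L_{j-1}\cup L_j$ spans a simplex.
Say that $L_j$ is \emph{next to} $\mathcal D^\pm$ if $L_j\cup\{c\}$ spans a simplex for some $c\in\mathcal D^\pm$.
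By the choice of $a$ and $b$, the set $L_0$ is next to $\mathcal D^-$ and $L_n$ is next to $\mathcal D^+$.
Let $p$ be the last index with $L_p$ next to $\mathcal D^-$, and let $q\geq p$ be the first with $L_q$ next to $\mathcal D^+$.
Since $d(T)>2$, we have $p<q$.
If some $L_j$ meets $\mathcal D^\pm$, then it and its neighbors are next to $\mathcal D^\pm$.
Hence $L_p$ and $L_q$ are disjoint from $\mathcal D^-\cup\mathcal D^+$.

It follows that, for $E=E_p$ or $E_q$,
\begin{equation}\label{trivial}
\text{a loop of $S\cap E$ bounding a disk in $S$ is inessential in $E$.}
\end{equation}
Indeed, take a counterexample with an innermost disk, and cut that disk along $E$.
The outer piece lies on one side of $E$, and its other boundary loops are inessential in $E$.
So the loop is null-homotopic in one of the handlebodies bounded by $E$.
By Dehn's lemma it represents a vertex of $\mathcal D^-\cup\mathcal D^+$, a contradiction.

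The subcomplex spanned by $L_p\cup\dots\cup L_q$ is connected.
Let $c_0,\dots,c_m$ be a shortest edge path in it from $L_p$ to $L_q$, so that $d(T)\leq m+2$.
The vertices $c_1,\dots,c_{m-1}$ are distinct and lie outside $L_p\cup L_q$.
They are represented by disjoint loops $\gamma_1,\dots,\gamma_{m-1}$ of $S\cap(E_{p+1}\cup\dots\cup E_{q-1})$.
We claim that these loops are essential and pairwise non-parallel in $S$.

Otherwise there is a disk $A\subset S$ bounded by some $\gamma_i$, or an annulus $A\subset S$ bounded by $\gamma_i\cup\gamma_j$.
Let $R$ be the product region between $E_p$ and $E_q$, and let $A_0$ be the component of $A\cap R$ containing $\gamma_i$.
Apart from $\gamma_i$, at most one boundary loop $\gamma$ of the planar surface $A_0$ is essential in $A$.
All the rest are null-homotopic in $R$ by \eqref{trivial}.
As $\gamma_i$ is not null-homotopic in $R$, the loop $\gamma$ exists and is homotopic to $\gamma_i$ in $R$.
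But $\gamma$ is $\gamma_j$ or lies in $E_p\cup E_q$.
Since homotopic simple loops in $T$ are isotopic, $c_i=c_j$ or $c_i\in L_p\cup L_q$.
This contradiction proves the claim.

A closed connected surface of genus $e\geq1$ carries at most $3e-2$ disjoint, essential, pairwise non-parallel loops, and a sphere carries none.
Hence $m-1\leq 3(2k-1)-2$.
This gives $d(T)\leq 6k-2$, contrary to our standing hypothesis.
\end{proof}

\section{Isotopies of sweep-outs}\label{isotopies}

For a sweep-out $f$ of $M$, put
\[
\mu(f)=\max_{s\in(-1,1)} g(\Sigma_s\cap W).
\]

\begin{Lem}\label{sign}
If $\mu(f)<2k$, then some $\Sigma_s$ spans $h$, and only one sign occurs among all such spannings.
This sign is constant along any continuous path of sweep-outs $f_r$ with $\mu(f_r)<2k$ for all $r$.
\end{Lem}

\begin{proof}
Let $U$ be the set of $s$ for which some $F_t$ is mostly above $\Sigma_s$, and let $U'$ be the set for which some $F_t$ is mostly below $\Sigma_s$.
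These sets are open, and they cover $(-1,1)$ by Proposition \ref{nosplit}.
By Sard's theorem some $F_t$ meets the two spines of $f$ in finite sets.
This level is mostly above $\Sigma_s$ for $s$ near $-1$ and mostly below $\Sigma_s$ for $s$ near $1$.
So $U$ and $U'$ are non-empty, and by connectedness they intersect.
For $s\in U\cap U'$, the surface $\Sigma_s$ spans $h$.

Next we compare signs, as in \cite{johnson1}.
Suppose that $\Sigma_s$ and $\Sigma_{s'}$ span $h$ with opposite signs, where $s\leq s'$.
We treat the case in which $\Sigma_s$ spans positively; for the other, reverse all inequalities between the $t_j$.
There are $t_1<t_2$ with $F_{t_1}$ mostly below and $F_{t_2}$ mostly above $\Sigma_s$.
There are $t_3<t_4$ with $F_{t_3}$ mostly above and $F_{t_4}$ mostly below $\Sigma_{s'}$.
Since $s\leq s'$, the level $F_{t_1}$ is mostly below both surfaces and $F_{t_3}$ is mostly above both.
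In particular $t_1\neq t_3$.
If $t_1<t_3$, the labels at $t_1,t_3,t_4$ alternate for $\Sigma_{s'}$.
If $t_3<t_1$, the labels at $t_3,t_1,t_2$ alternate for $\Sigma_s$.
Either way Lemma \ref{span} gives $\mu(f)\geq 2k$, a contradiction.

Finally, labels persist under small changes of $f_r$.
So the sign is a locally constant function of $r$, and hence is constant.
\end{proof}

\begin{Lem}\label{atleast}
Every sweep-out $f$ of $M$ has $\mu(f)\geq k$.
\end{Lem}

\begin{proof}
If $\mu(f)<2k$, then some $\Sigma_s$ spans $h$ by Lemma \ref{sign}, and Lemma \ref{span} applies with $n=1$.
\end{proof}

\section{A sphere in a product region}

We now return to both summands, and write $h_i$ and $\mu_i$ for the objects attached to $W_i$.
The two maxima $\mu_1(f)$ and $\mu_2(f)$ may be attained at different levels of $f$.
They can be added nevertheless, as Takao showed by a different method.

\begin{Lem}\label{planar}
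If $f$ is a sweep-out for a splitting $(\Sigma,H^-,H^+)$ of $M$, then $\mu_1(f)+\mu_2(f)\leq g(\Sigma)$.
\end{Lem}

\begin{proof}
Let $\mu_i(f)$ be attained at $s_i$.
The case $s_1=s_2$ is clear.
Otherwise let $Q$ be the product region between $\Sigma_{s_1}$ and $\Sigma_{s_2}$, and choose a sphere $P$ of the neck transverse to $\partial Q$.
It cuts $Q$ into two parts $Q_1$ and $Q_2$, with $Q_i$ on the side of $W_i$.
Put $A_i=\Sigma_{s_i}\cap Q_i$, so that $g(A_i)\geq\mu_i(f)$.
Let $V_i\subset H_1(Q)$ be the image of $H_1(A_i)$, and let $Z_i\subset V_i$ be the span of the loops of $\partial A_i$.

The loops of $\partial A_i$ span the radical of the intersection form on $H_1(A_i)$.
This radical has codimension $2g(A_i)$ and contains the kernel of $H_1(A_i)\to H_1(\Sigma_{s_i})\cong H_1(Q)$.
Hence
\[
\dim V_i=2g(A_i)+\dim Z_i.
\]
By the Mayer--Vietoris sequence of $Q=Q_1\cup Q_2$, the space $V_1\cap V_2$ lies in the image of $H_1(P\cap Q)$.
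The surface $P\cap Q$ lies in a sphere, so its first homology is spanned by its boundary $\partial A_1\cup\partial A_2$.
Thus $V_1\cap V_2\subset Z_1+Z_2$, and
\[
2g(\Sigma)\geq\dim(V_1+V_2)\geq\dim V_1+\dim V_2-\dim Z_1-\dim Z_2=2g(A_1)+2g(A_2).\qedhere
\]
\end{proof}

\section{The main theorem}

Together with Hempel's existence theorem, the following statement gives Theorem \ref{main}.

\begin{Thm}[Takao]\label{precise}
Let $k\geq2$, and let $(T_1,G_1^-,G_1^+)$ and $(T_2,G_2^-,G_2^+)$ be genus $k$ Heegaard splittings of closed oriented $3$-manifolds, each of distance at least $6k$.
Then the two connected sums $\Lambda_1$ and $\Lambda_2$ of Section \ref{splittings}, both of genus $2k$, have stable genus $3k$.
\end{Thm}

\begin{proof}
By Proposition \ref{upper}, we need only exclude isotopic stabilizations $\Lambda_1'$ and $\Lambda_2'$ of genus less than $3k$.
Suppose they exist.
We may perform the stabilizations inside the neck, so that \eqref{sides} still holds.
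By Lemma \ref{levels}(2), $\Lambda_1'$ spans both $h_1$ and $h_2$ positively, while $\Lambda_2'$ spans $h_1$ positively and $h_2$ negatively.

Let $\Phi_r$, $0\leq r\leq1$, be an ambient isotopy taking $\Lambda_1'$ to $\Lambda_2'$.
Choose any sweep-out $f$ for $\Lambda_1'$, and put $f_r=f\circ\Phi_r^{-1}$.
For every $r$, Lemma \ref{planar} gives $\mu_1(f_r)+\mu_2(f_r)<3k$, and Lemma \ref{atleast} shows that each term is at least $k$.
So each term is less than $2k$.
By Lemma \ref{sign}, $f_r$ has a well-defined pair of signs with respect to $h_1$ and $h_2$, and this pair does not depend on $r$.

The signs can be read from any level that spans, in particular from the zero level when $r=0$ or $1$.
For $r=0$ they are $(+,+)$.
For $r=1$ the zero level is $\Lambda_2'$, so they are $(+,-)$ or $(-,+)$, according as the isotopy preserves or reverses the order of the handlebodies.
This is a contradiction.
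\end{proof}

\end{document}
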